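\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}[theorem]{\bf Conjecture}

\numberwithin{equation}{section}
\newcommand{\s}{\mathsf s}
\newcommand{\vv}{\mathsf v}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Short zero-sum subsequences over groups of large exponent]
{On short zero-sum subsequences\\ over groups of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be an arbitrary finite abelian group, with Davenport constant
$D(H)$, and let $k\in\{1,2\}$. We prove that the
Erd\H{o}s--Ginzburg--Ziv constant of $G=H\oplus C_n^k$ is
$\s(G)=2^k(n+D(H)-2)+1$, and that $\eta(G)=\s(G)-n+1$, whenever $n$ is
divisible by a suitable integer depending only on $H$. For
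$G=H\oplus C_n$ and all large $n$ we prove that $\s(G)\le 2D(G)-1$.
So this bound, conjectured by Schmid and Zhuang for certain
$p$-groups, holds for almost all finite abelian groups. We also
determine $\eta(C_2^r\oplus C_n)$ and $\s(C_2^r\oplus C_n)$ for every
$r$ and all large even $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. The invariants $D(G)$, $\eta(G)$
and $\s(G)$ are the least lengths which force a sequence over $G$ to
have a nonempty zero-sum subsequence of arbitrary length, of length at
most $\exp(G)$, and of length exactly $\exp(G)$, respectively.
Determining them is the basic problem of zero-sum theory. It has been
solved in rank at most two, where the deepest ingredient is Reiher's
proof of the Kemnitz conjecture.

\medskip
\noindent{\bf Theorem A.} (\cite{Reiher}) {\sl $\s(C_n^2)=4n-3$ for
every $n\in\mathbb N$.}

\medskip
In higher rank there are good upper bounds, such as the recent
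inequality $\s(C_n^r)\le\binom{2r}{r}(n-1)+1$ of Han and Zhang
\cite{HZ}, but exact values of $\eta(G)$ and $\s(G)$ are known only
for special families. By contrast, zero-sum subsequences of a large
prescribed length are understood in every group.

\medskip
\noindent{\bf Theorem B.} (\cite{Gao96}) {\sl Let $H$ be a finite
abelian group and let $n$ be a multiple of $|H|$. The least length
which forces a sequence over $H$ to have a zero-sum subsequence of
length $n$ is $n+D(H)-1$.}

\medskip
This suggests looking at the groups $G=H\oplus C_n^k$, where $n$ is a
large multiple of $\exp(H)$. A standard construction (Lemma
\ref{lower}) gives
\begin{equation}\label{eq:lower}
\s(G)\ge\eta(G)+n-1\ge 2^k(n+D(H)-2)+1.
\end{equation}
The case $k=1$ has been much studied. Fan, Gao, Wang, Zhong and Zhuang
\cite{FGWZZ} used \eqref{eq:lower} in their work on short zero-sum
subsequences of zero-sum sequences, and gave an upper bound for
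$\eta(G)$ when $H$ is a $p$-group and a power of $p$ not smaller than
$D(H)$ divides $n$. Schmid and Zhuang \cite{SZ} conjectured that
$\s(G)=\eta(G)+\exp(G)-1=2D(G)-1$ for every $p$-group with
$D(G)\le2\exp(G)-1$. Gao, Han and Zhang \cite{GHZ} confirmed this when
$p$ is large compared with the rank, and Luo \cite{Luo} proved the
part concerning $\eta(G)$. Further exact values are known for
$C_2^r\oplus C_n$ with $r\le3$ \cite{FZ}, and for groups of rank three
with smallest invariant factor $2$ \cite{GS}. All these results place
strong restrictions on $H$.

\medskip
\noindent{\bf Open problem 1.} {\sl Given an arbitrary finite abelian
group $H$, for which $n$ and $k$ does equality hold throughout
\eqref{eq:lower}?}

\medskip
Our main result shows that, for $k\le2$, no restriction on $H$ is
needed once $n$ is sufficiently divisible. The formula is the one that
Theorem B gives for $k=0$, and that the Erd\H{o}s--Ginzburg--Ziv
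theorem and Theorem A give for trivial $H$.

\begin{theorem}\label{main1}
For every finite abelian group $H$ there is a multiple $M$ of
$\exp(H)$ such that the following hold for all multiples $n$ of $M$.
\begin{enumerate}
\item $\eta(H\oplus C_n)=n+2D(H)-2$ and $\s(H\oplus C_n)=2n+2D(H)-3$.
\item $\eta(H\oplus C_n^2)=3n+4D(H)-6$ and
$\s(H\oplus C_n^2)=4n+4D(H)-7$.
\end{enumerate}
\end{theorem}

For example, in rank three we obtain, for all $n_1\mid n_2$ and all
sufficiently divisible $n$,
$$
\s(C_{n_1}\oplus C_{n_2}\oplus C_n)=2n_1+2n_2+2n-5,\qquad
\s(C_{n_1}\oplus C_n^2)=4n_1+4n-7.
$$

For $k=1$ we also have results in which $n$ only has to be large.

\begin{theorem}\label{main2}
Let $G=H\oplus C_n$, where $\exp(H)\mid n$ and $n\ge5\exp(H)^2|H|$.
Then,
\begin{enumerate}
\item $\eta(G)\le2D(G)-n$ and $\s(G)\le2D(G)-1$. Both are equalities
if $D(G)=D(H)+n-1$.
\item If $H=C_2^r$, then $\eta(G)=n+2r$ and $\s(G)=2n+2r-1$.
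\end{enumerate}
\end{theorem}

Almost all finite abelian groups satisfy the hypothesis of Theorem
\ref{main2} (Proposition \ref{density}). These results do not settle
Open problem 1 completely. We give no explicit value of $M$, we do not
treat $k\ge3$, and the conjecture of Schmid and Zhuang remains open in
its full range.

The proofs have two steps. First we show that some extremal sequence
contains $2^k$ elements (for $\s$), or $2^k-1$ elements (for $\eta$),
with multiplicity $n-1$. Here we exchange terms between blocks, as is
usual in the inductive method for inverse problems \cite{GGS07}, and
we use a frequent element to adjust lengths, an idea that goes back to
Gao \cite{Gao96}. Then we replace the $C_n$-coordinates of the other
terms by integers satisfying the same small linear relations, in the
spirit of Freiman's rectification. The sizes of these integers divide
those terms into $2^k$ classes, each with fewer than $D(H)$ members.

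Section 2 collects notation and the results that we quote. Sections 3
and 4 carry out the first step for $k=1$ and $k=2$. Theorem
\ref{main2} is proved in Section 5 and Theorem \ref{main1} in
Section 6. Section 7 contains some remarks and open problems.

\section{Notations and some preliminary results}

We follow the notation of \cite{GG06}. For $a,b\in\Z$ put
$[a,b]=\{x\in\Z:a\le x\le b\}$, and let $\|x\|_n$ be the distance from
$x\in\Z$ to $n\Z$. Sequences are written multiplicatively. A sequence
$S$ has length $|S|$ and sum $\sigma(S)$, and contains the element $g$
exactly $\vv_g(S)$ times. We write $T\mid S$ if $T$ is a subsequence
of $S$. A sequence over a group of exponent $n$ is called
\begin{itemize}
\item {\sl zero-sum free} if it has no nonempty zero-sum subsequence;
\item {\sl short free} if it has no zero-sum subsequence of length in
$[1,n]$;
\item {\sl $n$-free} if it has no zero-sum subsequence of length $n$.
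\end{itemize}
A translate of an $n$-free sequence is $n$-free.

Both theorems are classical when $H$ is trivial. From now on $H$ is a
fixed nontrivial finite abelian group,
$$
m=\exp(H),\qquad d=D(H)-1,
$$
and $n$ denotes a multiple of $m$.

\begin{lemma}\label{known}
Let $G$ be a finite abelian group. Then,
\begin{enumerate}
\item $\s(G)\ge\eta(G)+\exp(G)-1$. \cite[Section 5.7]{GH06}
\item If $K$ is a subgroup with $\exp(G)=\exp(K)\exp(G/K)$, then
$\s(G)\le(\s(K)-1)\exp(G/K)+\s(G/K)$. \cite[Section 5.7]{GH06}
\item If $G=H\oplus C_n$ and $n/m\ge\max\{m|H|+1,\,4|H|+2m\}$, then
$\s(G)=\eta(G)+n-1$. \cite{FGWZ}
\end{enumerate}
\end{lemma}

The hypothesis of Conclusion 3 holds when $n\ge5m^2|H|$.

\begin{lemma}\label{inverse}
Let $N\ge2$.
\begin{enumerate}
\item A zero-sum free sequence over $C_N$ of length $t>N/2$ has the
form $(k_1g)\cdot\ldots\cdot(k_tg)$, where $k_i\in\mathbb N$ and
$k_1+\cdots+k_t<N$. In particular, all but at most $N-1-t$ of its
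terms are equal. \cite{SC,Yuan}
\item A short free sequence over $C_N^2$ of length $3N-3$ has the form
$f_1^{N-1}f_2^{N-1}(\alpha f_1+f_2)^{N-1}$, where $(f_1,f_2)$ is a
basis and $\gcd(\alpha,N)=1$. \cite{GGG,ReiherB,Schmid}
\item If $N$ is a power of two, an $N$-free sequence over $C_N^2$ of
length $4N-4$ consists of four distinct elements, each with
multiplicity $N-1$. \cite{GG06,GGS07}
\end{enumerate}
\end{lemma}

The following construction is standard (compare
\cite{EEGKR,Harborth}).

\begin{lemma}\label{lower}
The inequalities \eqref{eq:lower} hold for $G=H\oplus C_n^k$ and every
$k\in\mathbb N$.
\end{lemma}

\begin{proof}
Let $T$ be a zero-sum free sequence over $H$ of length $d$. Put
$S=T\prod_v v^{n-1}(v+T)$, where $v$ runs over the nonzero vectors of
$\{0,1\}^k\subset C_n^k$. Suppose that $W\mid S$ has sum zero and
length in $[1,n]$. In each of the $k$ coordinates the number of ones
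in $W$ is $0$ or $n$. So all terms of $W$ have the same component $v$
in $C_n^k$, and $|W|=n$ if $v\ne0$. In either case the $H$-components
of $W$ yield a nonempty zero-sum subsequence of $T$, which is
impossible. Hence $\eta(G)>|S|=(2^k-1)(n-1)+2^kd$, and Lemma
\ref{known}(1) gives the other inequality.
\end{proof}

\begin{lemma}\label{replace}
Let $S=S_0U$ be a sequence over a group of exponent $n$. Suppose that
$\sigma(U)=wg$, where $1\le|U|\le w\le\vv_g(S_0)$.
\begin{enumerate}
\item If $S$ is short free, then so is $S_0g^w$.
\item If $S$ is $n$-free and $w=|U|$, then $S_0g^w$ is $n$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\mid S_0g^w$. If $W\nmid S_0$, then $\vv_g(W)>w$. In that case
$Wg^{-w}U$ is a nonempty subsequence of $S$ with sum $\sigma(W)$ and
length $|W|-w+|U|$. Both conclusions follow.
\end{proof}

\section{On the groups $H\oplus C_n$}

\begin{proposition}\label{structure1}
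Let $G=H\oplus C_n$ with $n\ge5m^2|H|$, and put $\ell=\eta(G)-n$. Then
$\ell<n$, and there is a short free sequence over $G$ of the form
$e^{n-1}R$ with $|R|=\ell$.
\end{proposition}

\begin{proof}
Put $N=n/m$ and $q=|G/mG|=m|H|$, so that $mG\cong C_N$ and $N\ge5q$.
Let $S$ be a short free sequence of length $\eta(G)-1$. By Lemma
\ref{lower} we have $|S|\ge n$.

By a {\sl block} we mean a subsequence of $m$ terms lying in one coset
of $mG$. Take a maximal family of disjoint blocks, say $t$ of them. At
most $(m-1)q$ terms are left over, so $t>N-q\ge4q$. The sums of the
blocks lie in $mG$. They form a zero-sum free sequence, since a
minimal zero-sum subsequence would use at most $N$ blocks, and hence
at most $n$ terms of $S$. By Lemma \ref{inverse}(1), fewer than $q$ of
the sums differ from some element $g$. Call a block of the family {\sl
good} if its sum is $g$.

\medskip
\textbf{Claim A.} Some good block has the form $e^m$.

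\noindent{\sl Proof of Claim A.} Suppose not. There are more than $3q$
good blocks and only $q$ cosets, so we can form $q$ disjoint pairs of
good blocks, each pair lying in one coset. In each pair, exchange a
term of one block for a different element in the other. We get a new
family of $t$ disjoint blocks in which at least $2q$ sums differ from
$g$ and more than $q$ sums equal $g$. This contradicts Lemma
\ref{inverse}(1) and proves Claim A.

\medskip
Since $g=me$, Lemma \ref{replace} allows us to replace the other good
blocks by $e^m$, one at a time. We obtain a short free sequence
$e^vR_0$ of length $\eta(G)-1$ with
$$
v>(N-2q)m\ge3n/5\qquad\text{and}\qquad|R_0|<2qm<n.
$$
As $v\le n-1$, we have $\ell\le|R_0|<n$. If $v=n-1$, we are done.

Otherwise put $w=n-1-v$, so that $1\le w\le v$. The order of $e$
divides $n$ and exceeds $v$, so it equals $n$. The sequence
$e^{v+1}R_0$ has length $\eta(G)$. It therefore has a zero-sum
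subsequence of length in $[1,n]$, necessarily of the form $e^{v+1}U$
with $U\mid R_0$. Then $\sigma(U)=we\ne0$ and $1\le|U|\le w$. By Lemma
\ref{replace}, the sequence $e^{n-1}R_0U^{-1}$ is short free. Its
length is at least $\eta(G)-1$, and hence exactly $\eta(G)-1$.
\end{proof}

The element $e$ in Proposition \ref{structure1} has order $n$. After
applying an automorphism we may assume that
$G=H\oplus\langle e\rangle$. Write
\begin{equation}\label{eq:R}
R=\prod_{i=1}^{\ell}(h_i+x_ie),\qquad h_i\in H,\quad x_i\in\Z.
\end{equation}
Call $T\subset[1,\ell]$ a {\sl null set} if $\sum_{i\in T}h_i=0$. For
a nonempty null set $T$ let $w(T)\in[1,n]$ be congruent to
$\sum_{i\in T}x_i$ modulo $n$, and put $w(\emptyset)=0$.

\begin{lemma}\label{null}
With this notation the following hold.
\begin{enumerate}
\item $w(T)\in[1,|T|-1]$ for every nonempty null set $T$.
\item $w(T\cup T')=w(T)+w(T')$ for disjoint null sets $T$ and $T'$.
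\item Let $I\subset[1,\ell]$, and suppose that there are integers
$z_i$ with $\sum_{i\in T}z_i=w(T)$ for every null set $T\subset I$.
Then $I$ is the union of two sets, neither of which contains a
nonempty null set.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The terms indexed by $T$, together with $n-w(T)$ copies of $e$,
form a zero-sum subsequence of $e^{n-1}R$. Its length $|T|+n-w(T)$
must exceed $n$.

2. The two sides are congruent modulo $n$. By Conclusion 1 both lie in
$[0,\ell]$, and $\ell<n$.

3. Take $\{i\in I:z_i\le0\}$ and $\{i\in I:z_i\ge1\}$. A null subset
$T$ of the first set has $w(T)\le0$, and a null subset $T$ of the
second has $w(T)\ge|T|$. In both cases $T$ is empty by Conclusion 1.
\end{proof}

\section{On the groups $H\oplus C_n^2$}

Let $N\in\mathbb N$. Apply Lemma \ref{known}(2) to
$G=H\oplus C_{nN}^2$ and $K=nG\cong C_N^2$. By Theorem A we get
\begin{equation}\label{eq:monotone}
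\s(H\oplus C_{nN}^2)-4nN\le\s(H\oplus C_n^2)-4n.
\end{equation}
By Lemma \ref{lower} the right side is at least $4d-3$. Let $E$ be its
minimum over all multiples $n$ of $m$, and suppose that the minimum is
attained at $n_0$. Then \eqref{eq:monotone} gives
\begin{equation}\label{eq:E}
\s(H\oplus C_n^2)=4n+E\qquad\text{whenever } n_0\mid n.
\end{equation}

\begin{lemma}\label{four}
Let $n_1$ be a multiple of $n_0$. There are a multiple $n$ of $n_1$
and an $n$-free sequence over $H\oplus C_n^2$ of the form
$(v_0v_1v_2v_3)^{n-1}R$ with $|R|\ge E+3$.
\end{lemma}

\begin{proof}
Put $Q=H\oplus C_{n_1}^2$. Let $N\ge20|Q|$ be a power of two, and put
$n=n_1N$ and $G=H\oplus C_n^2$. Then $n_1G\cong C_N^2$ and
$G/n_1G\cong Q$. Let $S$ be an $n$-free sequence over $G$ of length
$\s(G)-1$. By \eqref{eq:E},
$$
|S|=4n+E-1=(4N-4)n_1+\s(Q)-1.
$$

\textbf{Step 1.} We find four elements of large multiplicity.

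In this proof a {\sl block} is a subsequence of length $n_1$ with sum
in $n_1G$. It is {\sl pure} if its terms lie in one coset of $n_1G$.
Any $|Q|n_1$ terms contain a pure block, and any $\s(Q)$ terms contain
a block. So we can choose $4N-4$ disjoint blocks in $S$, all but at
most $|Q|$ of them pure. The sums of any $4N-4$ disjoint blocks form
an $N$-free sequence over $n_1G$. By Lemma \ref{inverse}(3), the sums
of our blocks are four distinct elements $g_0,\ldots,g_3$, each
occurring $N-1$ times.

Fix $i\in[0,3]$. More than $|Q|$ pure blocks have sum $g_i$, so two of
them lie in the same coset. If the terms of these two blocks were not
all equal, we could exchange two different elements between them. We
would get $4N-4$ disjoint blocks of which exactly $N-3$ have sum
$g_i$, contrary to Lemma \ref{inverse}(3). Hence some block has the
form $v_i^{n_1}$, with $n_1v_i=g_i$. By Lemma \ref{replace} we may
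replace every block of sum $g_i$ by $v_i^{n_1}$. Doing so for each
$i$, we obtain an $n$-free sequence of length $\s(G)-1$ with at least
$4(n-n_1)$ terms in the four-element set $V=\{v_0,\ldots,v_3\}$.

\medskip
\textbf{Step 2.} We raise the multiplicities to $n-1$.

Among the $n$-free sequences of length $\s(G)-1$, let $X$ have the
largest number of terms in $V$. Let $R$ consist of its terms outside
$V$. No multiplicity exceeds $n-1$, so $|R|\ge E+3$ and
$$
\vv_v(X)>n-4n_1\ge16n_1^2\qquad\text{for every }v\in V.
$$
Suppose that $(v_0v_1v_2v_3)^{n-1}R$ has a zero-sum subsequence $W$ of
length $n$. As $W\nmid X$, some $v\in V$ satisfies
$\vv_v(W)>\vv_v(X)$. Hence $W=v^{n-t}U$, where $v\nmid U$ and
$1\le t=|U|<4n_1$. It follows that $\sigma(U)=tv$ and $U\mid X$.

If $U$ has a term outside $V$, then $XU^{-1}v^t$ is $n$-free by Lemma
\ref{replace}, which contradicts the choice of $X$. Otherwise
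$U^{4n_1}v^{n-4n_1t}$ is a zero-sum subsequence of $X$ of length $n$,
again a contradiction.
\end{proof}

\begin{proposition}\label{structure2}
For every $\nu\in\mathbb N$ there are a multiple $n$ of $\nu!\,m^2$, a
basis $(e_1,e_2)$ of $C_n^2$, and an $n$-free sequence
\begin{equation}\label{eq:form}
0^{n-1}e_1^{n-1}e_2^{n-1}v^{n-1}R,\qquad v=h+\alpha e_1+e_2,
\end{equation}
over $H\oplus C_n^2$ with the following properties.
\begin{enumerate}
\item $|R|\ge E+3$, $h\in H$ and $\gcd(\alpha,n)=1$.
\item If $o$ denotes the order of $h$, then either $\alpha=1$ or
$\alpha\not\equiv\pm1\pmod{n/o}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{four} with $n_1=\nu!\,m^2n_0$, put
$G=H\oplus C_n^2$, and translate so that $v_0=0$. Then
$(v_1v_2v_3)^{n-1}$ is short free. Note that every prime divisor of
$n$ divides $n/m$.

The sequence $\prod_{i=1}^3(mv_i)^{n/m-1}$ is short free over
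$mG\cong C_{n/m}^2$. By Lemma \ref{inverse}(2), two of the $mv_i$ form
a basis of $mG$. The $C_n^2$-components of the corresponding two $v_i$
form a basis modulo $n/m$, and hence a basis of $C_n^2$. So these two
$v_i$ generate a complement of $H$ in $G$. It follows that
$$
A=\langle v_1,v_2,v_3\rangle\cong C_o\oplus C_n^2
\qquad\text{for some }o\mid m.
$$

Now apply Lemma \ref{inverse}(2) to the short free sequence
$\prod_{i=1}^3(ov_i)^{n/o-1}$ over $oA\cong C_{n/o}^2$. After
renumbering, $(ov_1,ov_2)$ is a basis of $oA$ and
$ov_3=\alpha ov_1+ov_2$, where $\alpha$ is coprime to $n/o$ and hence
to $n$. If $\alpha\equiv-1\pmod{n/o}$, interchanging $v_2$ and $v_3$
changes $\alpha$ to $1$. Only the class of $\alpha$ modulo $n/o$
matters so far, so we may assume that $\alpha=1$ or
$\alpha\not\equiv\pm1\pmod{n/o}$.

Put $e_1=v_1$, $e_2=v_2$, $v=v_3$ and $h=v-\alpha e_1-e_2$. As before,
$\langle e_1,e_2\rangle\cong C_n^2$. Since $oh=0$ and $|A|=on^2$, the
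element $h$ has order $o$ and
$A=\langle h\rangle\oplus\langle e_1,e_2\rangle$. The projection of
$A$ onto $\langle e_1,e_2\rangle$ extends to $G$, because $C_n^2$ is
an injective $\Z/n\Z$-module. The kernel of this extension contains
$h$ and is a complement of $\langle e_1,e_2\rangle$. So it is
isomorphic to $H$, and we identify it with $H$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We use the sequence \eqref{eq:R} and the notation of Lemma \ref{null}.
Recall that $\eta(G)=n+\ell$. By Lemma \ref{known}(3) it suffices to
prove the assertions on $\eta(G)$.

\medskip
\noindent1. Choose a null set $T$, possibly empty, for which $w(T)$ is
maximal. To complete a nonempty null set $A$ to a zero-sum sequence
one needs at least $n-w(A)\ge n-w(T)$ copies of $e$. Hence
$$
S_1=e^{n-1-w(T)}R
$$
is zero-sum free.

For a null set $A$ put $u(A)=|A|-w(A)$. If $A\subset T$ is a nonempty
null set, then $T\setminus A$ is also null, and Lemma \ref{null} gives
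$$
1\le u(A)=u(T)-u(T\setminus A)\le u(T).
$$
Since $\sum_{i\in A}(1-x_i)\equiv u(A)\pmod n$, the sequence
$$
S_2=e^{n-1-u(T)}\prod_{i\in T}\bigl(h_i+(1-x_i)e\bigr)
$$
is zero-sum free as well. Therefore
$$
2(D(G)-1)\ge|S_1|+|S_2|=2(n-1)+\ell,
$$
that is, $\eta(G)\le2D(G)-n$. If $D(G)=D(H)+n-1$, this matches the
lower bound of Lemma \ref{lower}.

\medskip
\noindent2. By Lemma \ref{lower} we only have to show that
$\ell\le2r$. Suppose that $\ell>2r$. For $I\subset[1,\ell]$ let
$\rho(I)$ be the dimension of the $\mathbb F_2$-span of
$\{h_i:i\in I\}$. Choose a minimal set $I$ with $|I|>2\rho(I)$. Then
$|I|=2\rho(I)+1\le2r+1$.

Let $i\in I$. Every $J\subset I\setminus\{i\}$ satisfies
$|J|\le2\rho(J)$. By the matroid covering theorem \cite{Edmonds}, this
condition implies that $I\setminus\{i\}$ splits into two linearly
independent sets. Each has $\rho(I)$ elements, so each spans $h_i$.
Hence there are null sets $T$ and $T'$, each of size at most $r+1$,
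with $T\cap T'=\{i\}$. Their symmetric difference is null too, and
$$
2x_i\equiv w(T)+w(T')-w(T\mathbin{\triangle}T')\pmod n.
$$
As $n$ is even, the right side is an even integer, say $2z_i$. By
Lemma \ref{null}(1) we have $|z_i|\le r$.

For a null set $A\subset I$, the integer $2\sum_{i\in A}z_i-2w(A)$ is
divisible by $n$. Its absolute value is at most
$2r(2r+1)+4r<20\cdot2^r\le n$, so it is zero. By Lemma \ref{null}(3),
$I$ is the union of two linearly independent sets. This contradicts
$|I|>2\rho(I)$. \qed

\section{Proof of Theorem \ref{main1}}

The next lemma turns residues into integers. It is the main place
where the divisibility of $n$ is used.

\begin{lemma}\label{rectify}
Let $L,q\in\mathbb N$. For each $\nu\in\mathbb N$ let $n_\nu$ be a
multiple of $\nu!$, and let $x^{(\nu)}\in\Z^L$. After passing to a
subsequence, there is a vector $z\in\Z^L$ such that
\begin{enumerate}
\item $x^{(\nu)}\equiv z\pmod q$ for all $\nu$;
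\item for every $c\in\Z^L$, the quantity
$\|c\cdot(x^{(\nu)}-z)\|_{n_\nu}$ either is zero for all large $\nu$
or tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x^{(\nu)}$ is constant modulo $q$. By a diagonal
argument we may also assume that, for every $c\in\Z^L$, either
$\|c\cdot x^{(\nu)}\|_{n_\nu}\to\infty$, or there is an integer
$\varphi(c)$ such that $c\cdot x^{(\nu)}\equiv\varphi(c)\pmod{n_\nu}$
for all large $\nu$. The vectors of the second kind form a subgroup
$\Lambda$, and $\varphi:\Lambda\to\Z$ is a homomorphism.

Choose a basis $c_1,\ldots,c_L$ of $\Z^L$ such that $\Lambda$ has a
basis $t_1c_1,\ldots,t_sc_s$ with $t_i\in\mathbb N$. Let $i\le s$. For
large $\nu$ we have $qt_i\mid n_\nu$. Hence
$t_i\mid\varphi(t_ic_i)$ and
$$
c_i\cdot x^{(\nu)}\equiv\varphi(t_ic_i)/t_i\pmod q.
$$
Choose $z\in\Z^L$ with $c_i\cdot z=\varphi(t_ic_i)/t_i$ for $i\le s$,
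and with $c_i\cdot z\equiv c_i\cdot x^{(\nu)}\pmod q$ for $i>s$. Then
Conclusion 1 holds. Moreover $c\cdot z=\varphi(c)$ for all
$c\in\Lambda$, which gives Conclusion 2.
\end{proof}

\medskip
\noindent{\sl Proof of Theorem \ref{main1}.} It is enough to find a
suitable $M$ for each conclusion separately. We suppress the index
$\nu$ from the notation.

\medskip
\noindent1. Suppose that no $M$ works. By Lemmas \ref{known}(3) and
\ref{lower}, for every $\nu$ there is a multiple $n\ge5m^2|H|$ of
$\nu!\,m$ with $\eta(H\oplus C_n)\ge n+2d+1$. Consider the terms of
\eqref{eq:R} indexed by $I=[1,2d+1]$. Passing to a subsequence, we may
assume that their $H$-components do not depend on $\nu$. Apply Lemma
\ref{rectify} to $(x_i)_{i\in I}$ with $q=1$, and let $(z_i)_{i\in I}$
be the resulting vector.

If $T\subset I$ is null, then $0\le w(T)\le2d$, so
$\|\sum_{i\in T}(x_i-z_i)\|_n$ is bounded. Thus it is eventually zero,
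and $\sum_{i\in T}z_i=w(T)$ for large $\nu$. By Lemma \ref{null}(3),
the sequence $\prod_{i\in I}h_i$ is a product of two zero-sum free
sequences over $H$. Hence $|I|\le2d$, a contradiction.

\medskip
\noindent2. By \eqref{eq:lower} and \eqref{eq:E} it suffices to show
that $E\le4d-3$. Suppose that $E\ge4d-2$. For every $\nu$ take the
sequence \eqref{eq:form} of Proposition \ref{structure2}, and keep
only $4d+1$ terms of $R$, say
$$
r_i=h_i+a_ie_1+b_ie_2,\qquad h_i\in H,\quad a_i,b_i\in\Z.
$$

\textbf{Step 1.} We split the terms according to the second
coordinate.

Apply Lemma \ref{rectify} to $(b_i)$ with $q=m$, and let $(z_i)$ be
the resulting vector. Either $2d+1$ of the $z_i$ are at most $0$, or
$2d+1$ of them are at least $1$.

In the second case translate \eqref{eq:form} by $-e_2$. Let $\alpha'$
be the least positive inverse of $\alpha$ modulo $n$, and put
$$
e_1'=h+\alpha e_1,\qquad e_2'=-e_2,\qquad
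v'=e_1-e_2=-\alpha'h+\alpha'e_1'+e_2'.
$$
Our group equals
$H\oplus\langle e_1'\rangle\oplus\langle e_2'\rangle$. With respect to
this decomposition, the translated sequence has the form
\eqref{eq:form} and satisfies both conditions of Proposition
\ref{structure2}. The numbers $b_i$ and $z_i$ are replaced by $1-b_i$
and $1-z_i$. So in both cases we may assume that
$$
k_i=-z_i\ge0\qquad\text{for }i\in[1,2d+1].
$$

\textbf{Step 2.} We split these terms according to the first
coordinate.

Apply Lemma \ref{rectify} to $(a_1,\ldots,a_{2d+1},\alpha)$ with
$q=2$, and let $(y_1,\ldots,y_{2d+1},\gamma)$ be the resulting vector.
Since $\gcd(\alpha,n)=1$, the integer $\gamma$ is odd and hence
nonzero. Thus the $k_i+1$ integers $y_i+j\gamma$ with $j\in[0,k_i]$
are distinct, and we can choose $j_i\in[0,k_i]$ such that
$$
w_i=y_i+j_i\gamma\notin[1,k_i].
$$
Put $B_i=r_iv^{j_i}e_2^{k_i-j_i}$. Then $w_i\le0$ or $w_i\ge|B_i|$,
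and the same alternative holds for at least $d+1=D(H)$ indices. Among
these there is a nonempty set $T$ with $\sum_{i\in T}(h_i+j_ih)=0$.
Passing to a subsequence, we may assume that $T$ and $o$ do not depend
on $\nu$.

Let $B=\prod_{i\in T}B_i$. Its length $t$ does not depend on $\nu$,
and $\sigma(B)=ae_1+be_2$, where
$$
a=\sum_{i\in T}(a_i+j_i\alpha),\qquad b=\sum_{i\in T}(b_i-z_i).
$$
The integer $w=\sum_{i\in T}w_i$ lies outside $[1,t-1]$. By Lemma
\ref{rectify}, $\|a-w\|_n$ is eventually zero or tends to infinity.
Replace $a$ by its representative modulo $n$ in $[1,n]$. For large
$\nu$ we then have
\begin{equation}\label{eq:a}
a\ge t.
\end{equation}
Let $j\in[0,n-1]$ be congruent to $-b$ modulo $n$. By Lemma
\ref{rectify}, $j$ is divisible by $m$, and hence by $o$. Moreover,
either $j=0$ for all large $\nu$, or both $j$ and $n-j$ tend to
infinity. In either case $t+j+o\le n$ for large $\nu$.

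\medskip
\textbf{Step 3.} We complete $B$ to a zero-sum sequence of length $n$.

Let $i\in[0,j]$ be a multiple of $o$. The sequence $W=Bv^ie_2^{j-i}$
has length $t+j<n$ and sum $(a+i\alpha)e_1$. If $a+i\alpha$ is
congruent modulo $n$ to some $y\in[t+j,n]$, then
$We_1^{n-y}0^{y-t-j}$ is a zero-sum subsequence of \eqref{eq:form} of
length $n$. As \eqref{eq:form} is $n$-free, the set
$$
A=\{a+i\alpha\bmod n:\ i\in[0,j],\ o\mid i\}
$$
must be contained in
$$
P=\{y\bmod n:\ y\in[1,t+j-1],\ y\equiv a\ (\mathrm{mod}\ o)\}.
$$
Taking $i=0$ and using \eqref{eq:a}, we get $t\le a\le t+j-1$. So
$j\ne0$, and both $j$ and $n-j$ tend to infinity.

Suppose that $\alpha=1$. Let $i$ be the least nonnegative multiple of
$o$ with $a+i\ge t+j$. Then $i\le j$ by \eqref{eq:a}, and
$a+i<t+j+o\le n$. This contradicts $A\subset P$.

Hence $\alpha\not\equiv\pm1\pmod{n/o}$. Since $o\alpha$ has order
$n/o$ modulo $n$, we have $|A|=j/o+1$, while $|P|\le j/o+t$. Adding
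$o\alpha$ maps all but at most one element of $A$ into $A$. Therefore
$$
|(P+o\alpha)\setminus P|\le|P\setminus A|+1\le t.
$$
On the other hand, $P$ is an arithmetic progression with difference
$o$, so
$$
|(P+o\alpha)\setminus P|
=\min\bigl\{|P|,\ n/o-|P|,\ \|\alpha\|_{n/o}\bigr\}.
$$
The first two entries tend to infinity. Thus $\|\alpha\|_{n/o}\le t$
for large $\nu$. But $\alpha$ is coprime to $n/o$, which is divisible
by $t!$ for large $\nu$. So $\|\alpha\|_{n/o}=1$, a contradiction.
\qed

\section{Concluding Remarks and Open Problems}

\begin{proposition}\label{density}
Among the abelian groups of order at most $x$, counted up to
isomorphism, the proportion satisfying $\s(G)\le2D(G)-1$ tends to $1$
as $x\to\infty$.
\end{proposition}

\begin{proof}
Every finite abelian group is isomorphic to exactly one group
$K\oplus C_n$ with $\exp(K)\mid n$. Put $q(K)=|K|\exp(K)$. For a given
$K$ there are $\lfloor x/q(K)\rfloor$ such groups of order at most
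$x$, and fewer than $5q(K)$ of them violate the hypothesis of Theorem
\ref{main2}. The number of abelian groups of order at most $x$ is at
least $\lfloor x\rfloor$, and it is $O(x)$ by \cite{ES}. Hence
$\sum_K1/q(K)$ converges. By dominated convergence, the number of
exceptions is at most $\sum_K\min\{x/q(K),5q(K)\}=o(x)$.
\end{proof}

The inequalities in Theorem \ref{main2}(1) can be strict. Let
$G=C_2^4\oplus C_n$ with $n\equiv2\pmod4$ and $n\ge320$. Then
$D(G)>n+4$ by \cite{GSch}, whereas $\s(G)=2n+7$ by Theorem
\ref{main2}(2). So $\s(G)$ can attain the lower bound \eqref{eq:lower}
even when $D(G)$ exceeds $D(H)+n-1$. Some condition on $n$ is needed
for equality in \eqref{eq:lower}, as Wang and Zeng \cite{WZ} showed
that the first inequality there is strict for $C_2^7\oplus C_6$. We
expect that size alone is enough when $k=1$.

\begin{conjecture}
The formulas of Theorem \ref{main1}(1) hold for all sufficiently large
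multiples $n$ of $\exp(H)$.
\end{conjecture}

Our argument for $k=2$ depends on the explicit description in Lemma
\ref{inverse}(2), and we have no substitute for it in higher rank.

\medskip
\noindent{\bf Open problem 2.} {\sl Let $k\ge3$ and let $H$ be a
finite abelian group. Is $\s(H\oplus C_n^k)=2^k(n+D(H)-2)+1$ for all
sufficiently divisible $n$?}

\end{document}
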